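\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\UU}{\mathscr U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\hh}{\mathsf h}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\type}{type}
\numberwithin{equation}{section}

\title[Mahler types under analytic maps]
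{The types of Mahler $U$-numbers under analytic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Extending Maillet's theorem on Liouville numbers, Marques recently found
all the types that a rational function with real algebraic coefficients
can give to a $U$-number of type $m$. We solve this problem for every
nonconstant real analytic function $f$. If $f$ satisfies an irreducible
real polynomial equation of bidegree $(d,n)$, the types that occur are,
on every interval, exactly those with $m/(ed)\leq r\leq enm$. Here $e$ is
a Diophantine invariant of the coefficients, equal to the degree of their
field when they are algebraic. If $f$ satisfies no such equation, all
types occur. We also determine the joint types of any finite family of
analytic functions, and of all rational functions with real algebraic
coefficients at once. As a consequence, for $m\geq2$, the M\"obius
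transformations over $\Q$ are the only nonconstant analytic functions
that preserve the $U$-numbers of type $m$.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Maillet~\cite{Maillet}, the value of a nonconstant
rational function over $\Q$ at a Liouville number is again a Liouville
number. Mahler~\cite{Mahler} asked which analytic functions share this
property. Both the theorem and the question have counterparts for the
classes into which LeVeque~\cite{LeVeque} divided Mahler's $U$-numbers.

The \emph{type} of a transcendental real number $\xi$ is the least
$m\in\N=\{1,2,\ldots\}$ such that, for every $w>0$, the inequality
$|\xi-\alpha|<H(\alpha)^{-w}$ has infinitely many solutions in real
algebraic numbers $\alpha$ of degree $m$, where $H$ is the naive height.
We write $\UU_m$ for the set of numbers of type $m$, so that $\UU_1$
consists of the Liouville numbers. If there is no such $m$, that is, if
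$\xi$ is an $S$- or a $T$-number, we put $\type(\xi)=\infty$.
See~\cite[Chap.~3]{Bugeaud} for background.

Let $R$ be a rational function of degree $d\geq1$ whose field of
definition is a real number field of degree $e$.
Marques~\cite[Theorem~1.1]{Marques} proved that, as $\xi$ runs through
the elements of $\UU_m$ in any open interval, the type of $R(\xi)$ takes
exactly the integer values between $m/(ed)$ and $em$. We remove both
assumptions on the map: it need not be rational, and it need not be
defined over the algebraic numbers. We work in the field $\cM(I)$ of real
meromorphic functions on an open interval $I$. Poles are always tacitly
excluded when a function is evaluated.

We first need a substitute for the degree of the field of definition. The
degree of a point $c\in\Qb^s$ is $[\Q(c):\Q]$, and its height $\hh(c)$ is
the absolute logarithmic Weil height of $(1:c_1:\cdots:c_s)$. Let
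$\cA_\ell(t)$ be the finite set of points of $\Qb^s\subset\mathbb C^s$ of
degree at most $\ell$ and height at most $t$; the dimension $s$ will be
clear from the context. For $c\in\R^s$, $t\geq1$ and an unbounded set
$\cT\subseteq[1,\infty)$, put
\begin{gather*}
  \omega_\ell(c,t)=\frac1t\log^+\frac1{\dist(c,\cA_\ell(t))}\in[0,\infty],\\
  e_{\cT}(c)=\inf\Bigl\{\ell\in\N:
  \limsup_{t\to\infty,\ t\in\cT}\omega_\ell(c,t)=\infty\Bigr\}
  \in\N\cup\{\infty\}.
\end{gather*}
Call $\cT$ \emph{thick} if it contains intervals $[t,\lambda t]$ with
$\lambda$ arbitrarily large, and define
\[
  e(c)=\sup\{e_{\cT}(c):\cT\text{ is thick}\}.
\]
For an algebraic point, $e(c)$ is simply its degree.

Let $f\in\cM(I)$ be nonconstant. If $f$ is algebraic over $\R(x)$, let
$F\in\R[X,Y]$ be an irreducible polynomial with $F(x,f(x))=0$, scaled so
that one of its coefficients is $1$. Identifying $F$ with its vector of
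coefficients, we set
\[
  d=\deg_XF,\qquad n=\deg_YF,\qquad e=e(F).
\]
The choice of scaling does not affect $e$. If $f$ is transcendental over
$\R(x)$, we set $d=n=e=\infty$, and we read $m/\infty$ as $0$.

\begin{theorem}\label{thm:main}
Let $f\in\cM(I)$ be nonconstant and let $m\in\N$. For every nonempty open
interval $J\subseteq I$,
\[
  \bigl\{\type(f(\xi)):\xi\in J\cap\UU_m,\ f(\xi)\notin\Qb\bigr\}
  =\Bigl\{r\in\N\cup\{\infty\}:\frac m{ed}\leq r\leq enm\Bigr\}.
\]
\end{theorem}

The theorem of Marques is the case where $n=1$ and $F$ has algebraic
coefficients. Theorem~\ref{thm:main} also answers Mahler's question for
all the higher classes.

\begin{corollary}\label{cor:preservers}
Let $m\geq2$ and let $f\in\cM(I)$ be nonconstant. Then
$f(I\cap\UU_m)\subseteq\UU_m$ if and only if $f$ is a M\"obius
transformation over $\Q$.
\end{corollary}

\begin{remark}
For $f(x)=(1-x^k)^{1/k}$ on $(0,1)$, the image types are the integers in
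$[m/k,km]$. For $f(x)=\exp x$ all types occur. The same is true for
$f(x)=\pi x$, because $e=\infty$ as soon as a coefficient of $F$ is an
$S$- or a $T$-number. Transcendental coefficients can nevertheless give a
finite $e$. For $f(x)=x+\sqrt2+\sum_{k\geq1}10^{-k!}$, the partial sums
show that $e_{\cT}(F)\leq2$ for every thick $\cT$, and Liouville's
inequality gives equality for $\cT=\bigcup_k[k!,\sqrt k\,k!]$. So the
image types are the integers in $[m/2,2m]$.
\end{remark}

We obtain Theorem~\ref{thm:main} from a result on several functions. Let
$(f_i)_{i\in\Lambda}$ be nonconstant elements of $\cM(I)$. Write
$i\sim j$ if $f_i$ and $f_j$ are algebraically dependent over $\R$. In
that case let $F_{ij}\in\R[X,Y]$ be irreducible, with a coefficient equal
to $1$ and with $F_{ij}(f_i,f_j)=0$, and put $n_{ij}=\deg_YF_{ij}$. In
particular, $i\sim i$ and $F_{ii}=X-Y$.

\begin{theorem}\label{thm:joint}
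Let $m_i\in\N\cup\{\infty\}$ for $i\in\Lambda$, and assume that either
\begin{itemize}
\item[(a)] $\Lambda$ is finite, or
\item[(b)] $\Lambda$ is countable and all the $F_{ij}$ have algebraic
coefficients.
\end{itemize}
There exists $\xi\in I$ such that every $f_i(\xi)$ is transcendental of
type $m_i$ if and only if, for each $i$ with $m_i<\infty$, there is a
thick set $\cT_i$ such that
\begin{equation}\label{eq:criterion}
  m_j\leq e_{\cT_i}(F_{ij})\,n_{ij}\,m_i\qquad\text{for all }j\sim i.
\end{equation}
When this holds, every nonempty open subinterval of $I$ contains
uncountably many such $\xi$.
\end{theorem}

Case (b) describes the behavior of a $U$-number under all the maps
of~\cite{Marques} simultaneously.

\begin{corollary}\label{cor:all-maps}
Let $\mathcal R$ be any set of nonconstant rational functions with real
algebraic coefficients, and let $m_R\in\N$ for $R\in\mathcal R$. There is
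a transcendental $\xi\in\R$ with $\type(R(\xi))=m_R$ for all
$R\in\mathcal R$ if and only if
\[
  m_S\leq[\Q(R,S):\Q(R)]\,m_R\qquad(R,S\in\mathcal R).
\]
In particular, a sequence $(m_k)_{k\geq1}$ of positive integers has the
form $(\type(\xi^k))_{k\geq1}$ if and only if $\gcd(i,j)\,m_j\leq i\,m_i$
for all $i,j$.
\end{corollary}

Two finer questions are not addressed here. Our results do not separate
$S$-numbers from $T$-numbers, and they do not cover infinite families
whose relations have transcendental coefficients.

Apart from~\cite{Marques}, the closest earlier work is Marques's solution
of Mahler's problem. He showed in~\cite{MarquesI} that a nonrational
analytic function sends some Liouville number to a number with
irrationality exponent at most $100$. In~\cite{MarquesII} he showed that
a nonconstant real rational function maps $\UU_1$ into $\Q\cup\UU_1$
exactly when its coefficients lie in a certain field $\mathbb L$, defined
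by rational approximation at all large scales. These results decide when
the set in Theorem~\ref{thm:main} equals $\{1\}$ for $m=1$, and our
condition $e=1$ corresponds to membership in $\mathbb L$. Bilu and
Marques~\cite{BM} studied the types of the values of algebraic functions
at special Liouville numbers. As for joint types, the case where all
$m_i=1$ follows from the category argument of Alnia\c{c}\i k and
Saias~\cite{AS}, and Alnia\c{c}\i k~\cite{Alniacik} obtained points with
coordinates of equal type on rationally parametrized curves over $\Q$.

To prove Theorem~\ref{thm:joint}, we bring each $f_i(\xi)$ in turn very
close to a number $p^{1/m_i}+a/q$. The main task is to show that, for
most integers $a$, this creates no good approximation of degree below
$m_j$ to any $f_j(\xi)$. The gap principle of~\cite{BMM}, which is used
in~\cite{Marques}, is replaced by two counting estimates. The first uses
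an auxiliary polynomial. The ideas of adapting its degree to the ratio of
the two heights and of localizing with Wronskians are taken
from~\cite{MarquesI}, which treats rational approximations by the
determinant method of~\cite{BP}. To handle approximations from varying
number fields we use the box principle instead, as
in~\cite{Habegger}. The second estimate reconstructs an algebraic curve
near $F=0$, following the rational reconstruction of~\cite{MarquesII}. We
then apply a uniform version of Hilbert's irreducibility theorem to a
norm polynomial like the one in~\cite{Marques}, although the curve now
varies with $q$. Nested intervals, as in~\cite{MarquesI,MarquesII},
complete the construction.

\section{Preliminaries}

\emph{Notation.} For a vector or a polynomial, $|\cdot|$ is the largest
modulus of a coordinate or coefficient. For a subset of $\R$, it is
Lebesgue measure. The field generated by the coefficients of $F$ is
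denoted by $\Q(F)$. Compact intervals are nondegenerate. A subset of an
open interval is called \emph{discrete} if it has finitely many points in
each compact subinterval. Constants implied by $\ll$ and $O$ may depend
on all fixed data, but never on the scale parameters $q$ and $t$.

\subsection{Heights and quoted results}

For the basic properties of heights, see~\cite[Chap.~3]{Waldschmidt}. The
height of a point lies between the maximum and the sum of the heights of
its coordinates. A root of a nonzero $P\in\Qb[Y]$ has height at most
$\hh(P)+\log2$. If $\beta$ has degree $\ell$, then
$\log H(\beta)=\ell\,\hh(\beta)+O_\ell(1)$. Hence, in dimension one,
there are constants $b_\ell\geq1$ with
\begin{equation}\label{eq:count}
  \#\cA_\ell(t)\leq\exp(b_\ell t)\qquad(t\geq1).
\end{equation}
Liouville's inequality states that, if $P\in\Z[X_1,\ldots,X_s]$,
$c\in\Qb^s$ and $P(c)\neq0$, then
\begin{equation}\label{eq:liouville}
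  \log|P(c)|\geq-[\Q(c):\Q]
  \Bigl(\log L(P)+\sum_{i}\hh(c_i)\deg_{X_i}P\Bigr),
\end{equation}
where $L(P)$ is the sum of the moduli of the coefficients. In particular,
distinct algebraic points $c,c'$ satisfy
\begin{equation}\label{eq:separation}
  \log|c-c'|\geq-[\Q(c,c'):\Q]\bigl(\hh(c)+\hh(c')+\log2\bigr).
\end{equation}

We use three deeper results. In the second, $\mathsf M(\beta)
=\exp(\hh(\beta)\deg\beta)$ is the Mahler measure.

\begin{theorem}[Schmidt~\cite{Schmidt}; see {\cite[Chap.~2]{Bugeaud}}]
\label{thm:schmidt}
Let $\gamma$ be a real algebraic number and let $\kappa\in\N$. If
$P\in\Z[Y]$ has degree less than $\kappa$ and $P(\gamma)\neq0$, then
$|P(\gamma)|\gg_{\gamma,\kappa}|P|^{-\kappa}$.
\end{theorem}

\begin{theorem}[Evertse~\cite{Evertse}]\label{thm:evertse}
For $\ell,L\in\N$ there is a constant $C=C(\ell,L)$ such that, for every
algebraic $\alpha$ of degree at most $L$, at most $C$ algebraic numbers
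$\beta$ of degree $\ell$ satisfy
\[
  |\alpha-\beta|<\mathsf M(\beta)^{-3\ell},\qquad
  \mathsf M(\beta)\geq\max\{C,\mathsf M(\alpha)\}.
\]
\end{theorem}

\begin{theorem}[Paredes--Sasyk {\cite[Theorem~1.1]{PS}}]\label{thm:hilbert}
Let $\Phi\in\Q[X,Y]$ be irreducible, of total degree at most $\delta$,
with $\deg_Y\Phi\geq1$, and let $B\geq1$. Then $\Phi(a,Y)$ is irreducible
over $\Q$ of degree $\deg_Y\Phi$ for all but
$O_\delta\bigl((1+\hh(\Phi))^6B^{1/2}\bigr)$ integers $a$ with
$|a|\leq B$.
\end{theorem}

We need only that the last bound is polynomial in $\hh(\Phi)$, so the
earlier estimate of Walkowiak~\cite{Walkowiak} would serve as well.

\subsection{Approximation along sets of scales}

We begin with some direct consequences of the definitions. The function
$t\mapsto t\,\omega_\ell(c,t)$ is nondecreasing. If $c$ is algebraic,
then~\eqref{eq:separation} gives $e_{\cT}(c)=[\Q(c):\Q]$ for every
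unbounded $\cT$. For $\xi\in\R$, put $\tau(\xi)=e_{[1,\infty)}(\xi)$.
Then
\begin{equation}\label{eq:tau}
  \tau(\xi)=\deg\xi\quad(\xi\in\Qb),\qquad
  \tau(\xi)=\type(\xi)\quad(\xi\notin\Qb).
\end{equation}
The second formula follows from the comparison of $H$ with $\hh$. Nonreal
approximants are irrelevant here: by~\eqref{eq:separation}, a nonreal
$\beta\in\cA_\ell(t)$ has $|\beta-\bar\beta|\geq\exp(-3\ell^2t)$.

Dividing a point by one of its nonzero coordinates is a locally Lipschitz
operation which increases neither the degree nor the height. Therefore
$e_{\cT}(F)$ does not depend on which coefficient of $F$ is scaled
to~$1$.

The next lemma is needed only to realize the type $\infty$ in
Theorem~\ref{thm:main}. Its use of a quantitative Roth-type theorem is in
the spirit of Baker~\cite{Baker}.

\begin{lemma}\label{lem:attained}
For every $c\in\R^s$ there is a thick set $\cT$ with $e_{\cT}(c)=e(c)$.
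\end{lemma}

\begin{proof}
This is clear unless $e_{\cT}(c)$ takes arbitrarily large finite values
on thick sets, so assume that it does. We claim that for each $j\in\N$
there is $u_j\geq1$ such that
\begin{equation}\label{eq:window}
  \omega_\ell(c,u)\leq8\ell^2\qquad(1\leq\ell\leq j,\ u_j\leq u\leq2^ju_j).
\end{equation}
The union of the intervals $[u_j,2^ju_j]$ is then a thick set $\cT$ with
$e_{\cT}(c)=\infty$.

Fix $j$, choose $\cT$ with $j<L:=e_{\cT}(c)<\infty$, and let $N$ be a
large integer. Along $\cT$, the function $\omega_{L-1}(c,\cdot)$ has
finite upper limit and $\omega_L(c,\cdot)$ does not. So there are
arbitrarily large $t$ and points $c'\in\cA_L(t)$ of degree exactly $L$
with $|c-c'|\leq\exp(-4j^22^Nt)$.

Call $k\in\{0,\ldots,N\}$ \emph{bad} if $\omega_\ell(c,u)>4\ell^2$ for
some $\ell\leq j$, where $u=2^kt$. In that case some $c''\in\cA_\ell(u)$
satisfies $|c'-c''|<\exp(-3\ell^2u)$, and $c''\neq c'$ because $\ell<L$.
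Let $\alpha\neq\beta$ be corresponding coordinates of $c'$ and $c''$.
Then $|\alpha-\beta|<\mathsf M(\beta)^{-3\deg\beta}$,
while~\eqref{eq:separation} gives $3\ell^2u\leq\ell L(\hh(\beta)+2t)$. If
$2^k\geq L^2$, it follows that
\[
  \log\mathsf M(\alpha)\leq Lt\leq2^kt/L\leq\hh(\beta)\leq2^kt.
\]
Since $t$ is large and $\alpha$ is one of the $s$ coordinates of $c'$,
Theorem~\ref{thm:evertse} bounds the number of such $\beta$ in terms of
$j,L,s$. Each $\beta$ arises from at most $1+\log_2L$ values of $k$. The
number of bad $k$ is thus bounded independently of $N$. For large $N$,
there are $j+1$ consecutive values of $k$ that are not bad, and the
monotonicity of $u\,\omega_\ell(c,u)$ gives~\eqref{eq:window}.
\end{proof}

The restrictions on types come from the following form of the classical
degree argument; compare~\cite[Proposition~2.1]{Marques}.

\begin{proposition}\label{prop:upper}
Let $x\in\R$ with $m=\tau(x)<\infty$. There is a thick set $\cT$,
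depending only on $x$, with the following property. If $F\in\R[X,Y]$ is
irreducible, $n=\deg_YF\geq1$, and $y\in\R$ satisfies $F(x,y)=0$, then
$\tau(y)\leq e_{\cT}(F)\,nm$.
\end{proposition}

\begin{proof}
Choose $t_k\to\infty$ with $\omega_m(x,t_k)\geq k^2$, and let
$\cT=\bigcup_k[t_k,kt_k]$. This set is thick, and
$\omega_m(x,t)\to\infty$ as $t\to\infty$ in $\cT$.

We may assume that $\ell=e_{\cT}(F)$ is finite. For every $A>0$, there
are then arbitrarily large $t\in\cT$ for which some $\alpha\in\cA_m(t)$
and some $F'\in\cA_\ell(t)$ lie within $\exp(-At)$ of $x$ and $F$,
respectively. Since $F$ is irreducible, $F(x,Y)$ is not the zero
polynomial, and $y$ is a root of it of multiplicity at most $n$. By
Rouch\'e's theorem, the nonzero polynomial $F'(\alpha,Y)$ has a root
$\beta$ with $|y-\beta|\ll\exp(-At/n)$. We have $\deg\beta\leq\ell mn$
and $\hh(\beta)\leq Ct$, where $C$ depends only on the degrees of $F$.
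As $A$ is arbitrary, $\tau(y)\leq\ell mn$.
\end{proof}

\subsection{Equations and interpolation}

Let $f,g\in\cM(I)$ be nonconstant and algebraically dependent over $\R$.
The real polynomials vanishing at $(f,g)$ form a nonzero prime ideal
which is not maximal. It is therefore generated by an irreducible $F$,
which has positive degree in each variable. Moreover, $F$ is absolutely
irreducible. Indeed, some irreducible complex factor of $F$ vanishes at
$(f,g)$, and then $F$ divides the real and imaginary parts of that
factor.

Recall also that the Wronskian of linearly independent analytic functions
is not identically zero, so its zero set is discrete.

\begin{lemma}\label{lem:interpolation}
Let $\phi_1,\ldots,\phi_s$ be analytic near a compact interval $V$ on
which their Wronskian has no zero. If $q$ is large and
$x_1,\ldots,x_s\in V$ satisfy $q^{-1}\leq|x_j-x_k|\leq q^{-1/2}$ for
$j\neq k$, then the matrix $(\phi_i(x_j))$ has an inverse with entries
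$O(q^s)$.
\end{lemma}

\begin{proof}
The divided differences satisfy
\[
  \phi_i[x_1,\ldots,x_j]=\frac{\phi_i^{(j-1)}(x_1)}{(j-1)!}+O(q^{-1/2}),
\]
so for large $q$ they form a matrix with bounded inverse. That matrix is
the product of $(\phi_i(x_j))$ with a triangular matrix whose entries
have modulus at most $q^{s-1}$.
\end{proof}

\section{Algebraic approximation under analytic maps}

In this section $g$ is a nonconstant analytic function on an open
interval $U$, and $V\subset U$ is a compact interval. Given
$\rho,\lambda\in\N$ and $E>0$, we estimate, for large integers $q$, the
size of
\[
  \cB(\theta,q)=\bigl\{\alpha\in V\cap(\theta+q^{-1}\Z):
  \omega_\rho(g(\alpha),\lambda\log q)>E\bigr\}.
\]
Here $\theta$ is a fixed real algebraic number. Every
$\alpha\in\cB(\theta,q)$ has height at most $\log q+O(1)$ and comes with
an algebraic number $\beta=\beta(\alpha)$ such that
\begin{equation}\label{eq:witness}
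  \deg\beta\leq\rho,\qquad \hh(\beta)\leq\lambda\log q,\qquad
  |g(\alpha)-\beta|<q^{-E\lambda}.
\end{equation}
We want $\#\cB(\theta,q)=o(q)$ with an exponent $E$ that does not depend
on $\lambda$.

\subsection{The norm polynomial}

The following is a version of~\cite[Lemmas~3.1 and~3.3]{Marques} for
plane curves, with a uniform bound on the number of exceptional primes.

\begin{lemma}\label{lem:norm}
Let $F\in\Qb[X,Y]$ be absolutely irreducible, of positive degree in each
variable, with a coefficient equal to $1$. Put $K=\Q(F)$, and let
$m\in\N$ and $\Delta\geq[K:\Q]$. For all primes $p$ with at most
$C(m,\Delta)$ exceptions, the polynomial
\[
  \Phi(X,Y)=\prod_{\sigma:K\hookrightarrow\mathbb C}\ \prod_{i=1}^m
  F^\sigma(X+\theta_i,Y)\in\Q[X,Y]
\]
is irreducible over $\Q$, where $\theta_1,\ldots,\theta_m$ are the roots
of $X^m-p$.
\end{lemma}

\begin{proof}
Let $L$ be generated by the conjugates of $K$ and the $m$th roots of
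unity. Its number of subfields is bounded in terms of $m$ and $\Delta$.
If $X^m-p$ is reducible over $L$, the constant term of a factor shows
that $p^{k/m}\in L$ for some $0<k<m$. The field $\Q(p^{k/m})$ is ramified
at $p$ and at no prime not dividing $pm$, so distinct primes $p\nmid m$
give distinct subfields. Apart from boundedly many primes, $X^m-p$ is
therefore irreducible over $L$. For such $p$, the absolute Galois group
of $\Q$ permutes the pairs $(\sigma,\theta_i)$ transitively. It remains
to show that no two of the absolutely irreducible factors of $\Phi$ are
proportional.

Put $d=\deg_XF$. Dividing $F$ by one of its coefficients, which does not
change $K$, we may assume that some monomial $X^dY^u$ has coefficient
$1$. It has coefficient $1$ in every factor, so proportional factors are
equal. Suppose that
$F^\sigma(X+\theta_i,Y)=F^{\sigma'}(X+\theta_j,Y)$. The coefficients of
$X^{d-1}Y^u$ show that $\theta_i-\theta_j\in L$. This element has trace
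zero from $L(\theta_1)$ to $L$, so it is zero. Hence
$F^\sigma=F^{\sigma'}$, and $\sigma=\sigma'$.
\end{proof}

\subsection{An auxiliary polynomial}

In our first estimate, the exponent $E$ depends on $\rho$ alone. This
uniformity is what will allow infinite families.

\begin{proposition}\label{prop:auxiliary}
Suppose that $g(x+\theta)$ is either transcendental over $\R(x)$, or
algebraic over $\Q(x)$ of degree greater than $\rho$. Let
$E=(50\rho^2)^3$. For each $\lambda\in\N$ there is a discrete set
$Z\subset U$ such that, if $V\cap Z=\varnothing$, then
$\#\cB(\theta,q)\leq q^{2/3}$ for all large $q$.
\end{proposition}

\begin{proof}
After a translation we may take $\theta=0$. Put
\[
  \kappa=50\rho^2,\qquad D=\kappa\lambda,\qquad M=\kappa D,\qquad B=q^D,
\]
so that $q^{-E\lambda}=B^{-\kappa^2}$. We consider polynomials
$G\in\Z[X,Y]$ with $\deg_XG<D$, $\deg_YG<\kappa$ and $|G|\leq B$, and
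write $\phi_G(x)=G(x,g(x))$. Let $\mathcal V$ be the real span of the $M$
functions $x^ug(x)^v$ with $0\leq u<D$ and $0\leq v<\kappa$, equipped
with the supremum norm on $V$. Let $Z$ be the zero set of the Wronskian
of a basis of $\mathcal V$.

We first note that
\begin{equation}\label{eq:lower}
  \phi_G\neq0\quad\Longrightarrow\quad\|\phi_G\|\gg B^{-\kappa}.
\end{equation}
In the transcendental case the $M$ functions are linearly independent,
and $\|\phi_G\|\gg|G|\geq1$. In the algebraic case, fix finitely many
rational points of $V$ such that no nonzero element of $\mathcal V$
vanishes at all of them. The values of $g$ at these points are algebraic,
and Theorem~\ref{thm:schmidt} gives~\eqref{eq:lower}.

Cover $V$ by $O(q^{1/2})$ subintervals of length at most $q^{-1/2}$. Let
$W$ be one of them; the estimates below are uniform in $W$. Fix
$x_0\in W$ and put $S=10\rho D$, so that $M=5\rho S$. The first $S$
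Taylor coefficients of $\phi_G$ at $x_0$ are linear forms, with bounded
coefficients, in the $M$ coefficients of $G$. Since
$(B+1)^M>(B^{5\rho})^S$, the box principle gives $G\neq0$ for which all
these forms are $O(B^{1-5\rho})$. The Taylor remainder on $W$ is
$O(Bq^{-S/2})=O(B^{1-5\rho})$. Thus $\phi_G=O(B^{-4\rho})$ on $W$.

Let $\alpha\in W\cap\cB(0,q)$, with $\beta$ as in~\eqref{eq:witness}.
Then
\[
  G(\alpha,\beta)=\phi_G(\alpha)+O(B^{1-\kappa^2})=O(B^{-4\rho}).
\]
Each of $\log L(G)$, $D\,\hh(\alpha)$ and $\kappa\,\hh(\beta)$ is at most
$\log B+O(1)$. By~\eqref{eq:liouville}, a nonzero value
$G(\alpha,\beta)$ would have modulus $\gg B^{-3\rho}$. So, for large $q$,
we have $G(\alpha,\beta)=0$, and consequently
$\phi_G(\alpha)=O(B^{1-\kappa^2})$.

Suppose that $W$ contains at least $M$ points of $\cB(0,q)$.
Lemma~\ref{lem:interpolation} gives
\[
  \|\phi_G\|\ll q^MB^{1-\kappa^2}=B^{\kappa+1-\kappa^2},
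\]
so $\phi_G=0$ by~\eqref{eq:lower}. In the transcendental case this is
impossible, and we obtain $\#\cB(0,q)\ll q^{1/2}$.

In the algebraic case, discard the fewer than $D$ points $\alpha$ at
which $G(\alpha,Y)$ vanishes identically. At the others, $g(\alpha)$ is a
root of the nonzero integer polynomial $q^DG(\alpha,Y)$, so it has degree
less than $\kappa$ and height at most $2\log B+O(1)$. If
$g(\alpha)\neq\beta$, then~\eqref{eq:separation} gives
$|g(\alpha)-\beta|\gg B^{-3\rho\kappa}$, which
contradicts~\eqref{eq:witness} since $3\rho<\kappa$. Summing over all
$W$, we find that all but $O(q^{1/2})$ points $a/q\in\cB(0,q)$ satisfy
$\deg g(a/q)\leq\rho$. Let $\Phi\in\Q[X,Y]$ be irreducible with
$\Phi(x,g(x))=0$. Since $\deg_Y\Phi>\rho$, Theorem~\ref{thm:hilbert},
applied to $\Phi(X/q,Y)$, shows that there are $O(q^{1/2}(\log q)^6)$
such points.
\end{proof}

\subsection{Curves with real coefficients}

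When the equation of $g$ has transcendental coefficients, we must
restrict $q$ to suitable scales and let the choice of $\theta$ depend
on $q$.

\begin{proposition}\label{prop:real}
Suppose that $F(x,g(x))=0$, where $F\in\R[X,Y]$ is irreducible with a
coefficient equal to $1$, and put $n=\deg_YF$. Let $m\in\N$, and let
$\cT$ be a thick set with $\rho<e_{\cT}(F)\,nm$. There are constants
$C,E\geq1$, depending only on $F,\cT,m,\rho$, and a discrete set
$Z\subset U$ with the following property. Let $V\cap Z=\varnothing$, let
$\lambda\in\N$, and let $\cP$ be a finite set of primes. If $q$ is large
and $C\lambda\log q\in\cT$, then at most $C$ primes $p\in\cP$ satisfy
\begin{equation}\label{eq:many}
  \#\cB(p^{1/m},q)>q^{2/3}.
\end{equation}
\end{proposition}

\begin{proof}
Put $d=\deg_XF$ and $t=\lambda\log q$. List the monomials $X^uY^v$ with
$u\leq d$ and $v\leq n$ as $\mu_0,\ldots,\mu_s$, in such a way that
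$F=\mu_0+\sum_{i=1}^sc_i\mu_i$. The functions
$\phi_i(x)=\mu_i(x,g(x))$, $1\leq i\leq s$, are linearly independent,
because a relation between them would be a constant multiple of $F$ not
involving $\mu_0$. Let $Z$ be the zero set of their Wronskian. We take
$E\geq4s$, subject to further conditions below.

Suppose that $p$ satisfies~\eqref{eq:many}. For large $q$, some interval
of length $q^{-1/2}$ contains $s$ points $\alpha_1,\ldots,\alpha_s$ of
$\cB(p^{1/m},q)$. Put $\beta_j=\beta(\alpha_j)$. The matrix
$(\mu_i(\alpha_j,\beta_j))_{1\leq i,j\leq s}$ differs from
$(\phi_i(\alpha_j))$ by $O(q^{-4s})$. By Lemma~\ref{lem:interpolation},
it is invertible and its inverse has entries $O(q^s)$. So there is a
unique polynomial $F'=\mu_0+\sum_{i=1}^sc_i'\mu_i$ vanishing at the $s$
points $(\alpha_j,\beta_j)$. As $F(\alpha_j,\beta_j)=O(\exp(-Et))$, we
have $|F-F'|\ll q^s\exp(-Et)$. Moreover, the $\alpha_j$ and $\beta_j$
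have height at most $2t$ and generate a field of degree at most
$\Delta=m\rho^s$. By Cramer's rule, for large $q$,
\begin{equation}\label{eq:reconstruction}
  F'\in\cA_\Delta(Ct),\qquad|F-F'|\leq\exp(-Et/2),
\end{equation}
where $C$ depends only on $d,n,m,\rho$. We take $C$ to be at least $1$
and at least the constant $C(m,\Delta)$ of Lemma~\ref{lem:norm}.

If $E$ is sufficiently large in terms of $F,\cT,m,\rho$, then the
following statements hold for all large $q$ with $Ct\in\cT$.
\begin{itemize}
\item[(i)] \emph{The polynomial $F'$ is the same for all $p\in\cP$
satisfying~\eqref{eq:many}.} Indeed, by~\eqref{eq:separation}, distinct
points of $\cA_\Delta(Ct)$ are at distance at least
$\exp(-3\Delta^2Ct)$.
\item[(ii)] \emph{For these $p$, we have $F'(\alpha,\beta(\alpha))=0$ for
all $\alpha\in\cB(p^{1/m},q)$.} This value is $O(\exp(-Et/2))$. It is
also a fixed integer polynomial in $c_1',\ldots,c_s',\alpha,\beta$. If it
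were nonzero, \eqref{eq:liouville} would bound its modulus from below by
$\exp(-C't)$, with $C'$ depending only on $d,n,m,\rho$.
\item[(iii)] \emph{We have $[\Q(F'):\Q]\,nm>\rho$.} Otherwise
$F'\in\cA_\ell(Ct)$ with $\ell=\lfloor\rho/(nm)\rfloor\geq1$, and
$\omega_\ell(F,Ct)\geq E/(2C)$. But $\ell<e_{\cT}(F)$, so
$\omega_\ell(F,\cdot)$ has finite upper limit along $\cT$.
\item[(iv)] \emph{The polynomial $F'$ is absolutely irreducible of
bidegree $(d,n)$.} This holds for $F$, and it is an open condition: each
way of splitting the bidegree between two factors gives the image of a
product of two projective spaces, which is closed.
\end{itemize}

Now let $p$ satisfy~\eqref{eq:many}, and let $\Phi$ be the polynomial
formed from $F'$ and $p$ as in Lemma~\ref{lem:norm}. Its degree is
bounded, $\Phi(X/q,Y)$ has height $O(\log q)$, and $\deg_Y\Phi>\rho$
by~(iii). By~(ii), for every $p^{1/m}+a/q\in\cB(p^{1/m},q)$, the
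polynomial $\Phi(a/q,Y)$ has a root of degree at most $\rho$. If $\Phi$
were irreducible, Theorem~\ref{thm:hilbert} would allow only
$O(q^{1/2}(\log q)^6)$ such $a$, contrary to~\eqref{eq:many}. So $p$ is
one of the exceptional primes of Lemma~\ref{lem:norm} for $F'$. By~(i)
and~(iv), there are at most $C$ of these.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:joint}}

We prove Theorem~\ref{thm:joint} first. The necessity
of~\eqref{eq:criterion} follows from~\eqref{eq:tau} and
Proposition~\ref{prop:upper}, applied with $x=f_i(\xi)$. From now on,
assume that~\eqref{eq:criterion} holds.

\subsection{The sets to be avoided}

A \emph{constraint} is a pair $\gamma=(j,\rho)\in\Lambda\times\N$ with
$\rho<m_j$. We attach an exponent $E_\gamma$ to each constraint. In
case~(b), let $E_\gamma=(50\rho^2)^3$. In case~(a), let $E_\gamma$ be the
maximum of this number and of the constants $E$ that
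Proposition~\ref{prop:real} gives for $(F_{ij},\cT_i,m_i,\rho)$, where
$i\sim j$ and $m_i<\infty$. That proposition applies because
of~\eqref{eq:criterion}. With $b_\rho$ as in~\eqref{eq:count}, put
$A_\gamma=24b_\rho E_\gamma$ and define the open sets
\[
  O_\gamma(t)=\{x\in I:\omega_\rho(f_j(x),t)>A_\gamma\}\qquad(t\in\N).
\]
Let $V$ be a compact interval containing no pole or critical point of
$f_j$. Then $V\cap O_\gamma(t)$ is a union of at most $\exp(b_\rho t)$
intervals, each of length $O(\exp(-A_\gamma t))$. Hence
\begin{equation}\label{eq:tail}
  \sum_{t\geq u}|V\cap O_\gamma(t)|\ll\exp(-A_\gamma u/2)\qquad(u\geq1).
\end{equation}
We shall work with relatively closed subsets of $I$ of the form
\begin{equation}\label{eq:K}
  \cK=I\setminus\bigcup_{\gamma\in\Gamma}\ \bigcup_{t\geq t_\gamma}
  O_\gamma(t),
\end{equation}
where $\Gamma$ is a finite set of constraints and $t_\gamma\in\N$. If
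$|V\cap\cK|>0$, we can shrink $V$ so as to avoid any given discrete set
while keeping $|V\cap\cK|>0$.

\subsection{Inserting one approximation}

\begin{lemma}\label{lem:step}
Let $\cK$ be as in~\eqref{eq:K}, and let $V\subset I$ be a compact
interval with $|V\cap\cK|>0$. Let $i\in\Lambda$ with $m=m_i<\infty$, and
let $N\in\N$. There are an integer $q>N$, a number
$\alpha\in\cA_m(2\log q)$ and a compact interval $V'\subseteq V$ such
that $|V'\cap\cK|>0$ and $|f_i-\alpha|\leq q^{-N}$ on $V'$.
\end{lemma}

\begin{proof}
After shrinking $V$, neither $f_i$ nor any $f_j$ occurring in $\Gamma$
has a pole or a critical point on some open interval containing $V$. We
use $f_i$ as a coordinate on that interval. Thus $f_i$ becomes the
identity, $f_j$ becomes $g_j=f_j\circ f_i^{-1}$, and we keep the names
$V$, $\cK$ and $O_\gamma(t)$ for the transported sets.

We claim that, after a further shrinking of $V$, there are
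$\theta=p^{1/m}$ and infinitely many $q$ such that all but $O(q^{2/3})$
points $\alpha\in V\cap(\theta+q^{-1}\Z)$ satisfy
\begin{equation}\label{eq:good}
  \omega_\rho(g_j(\alpha),\lambda\log q)\leq E_\gamma
  \qquad\bigl(\gamma=(j,\rho)\in\Gamma,\ \lambda=1,\ldots,N\bigr).
\end{equation}
If $j\not\sim i$, then $g_j$ is transcendental over $\R(x)$, and
Proposition~\ref{prop:auxiliary} applies to it for every $\theta$.
Consider the indices $j\sim i$ occurring in $\Gamma$.

In case~(b), choose a prime $p$ which is not exceptional in
Lemma~\ref{lem:norm} for any of these $F_{ij}$. Then $g_j(x+\theta)$ has
degree $[\Q(F_{ij}):\Q]\,n_{ij}m\geq m_j>\rho$ over $\Q(x)$, and
Proposition~\ref{prop:auxiliary} applies again.

In case~(a), let $C_0\geq1$ bound the constants $C$ of
Proposition~\ref{prop:real} for the constraints in question, and fix a
finite set $\cP$ of more than $C_0N\,\#\Gamma$ primes. Since $\cT_i$ is
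thick, it contains $[\log q,C_0N\log q]$ for infinitely many $q$. For
each large $q$ of this kind, some $p\in\cP$ fails~\eqref{eq:many} for all
these constraints and all $\lambda\leq N$. The same $p$ does so for
infinitely many $q$.

In either case only finitely many discrete sets $Z$ are involved. They do
not depend on $V$ or $q$, and we shrink $V$ beforehand to avoid them.
This proves the claim.

Take a large $q$ as in the claim and put $h=\log q$. A \emph{cell} is an
interval $[\alpha,\alpha+1/q]\subseteq V$ with
$\alpha\in\theta+q^{-1}\Z$. At least $q|V\cap\cK|-2$ cells meet $\cK$.
The sets $V\cap O_\gamma(t)$ with $\gamma=(j,\rho)\in\Gamma$ and
$t\leq h/(2b_\rho)$ consist of $O(q^{1/2})$ intervals in all. So we can
choose a cell which meets $\cK$, contains no endpoint of these intervals,
and has a left endpoint $\alpha$ satisfying~\eqref{eq:good}. Clearly
$\alpha\in\cA_m(2h)$. Put $V'=[\alpha,\alpha+q^{-N}]$.

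It remains to show that $|V'\cap\cK|>0$. Fix $\gamma=(j,\rho)\in\Gamma$,
write $b=b_\rho$, $E=E_\gamma$ and $A=A_\gamma=24bE$, and divide the
integers $t\geq t_\gamma$ into three ranges.

If $t\leq h/(2b)$, each interval of $V\cap O_\gamma(t)$ either contains
the chosen cell or is disjoint from it. Since the cell meets $\cK$, we
get $V'\cap O_\gamma(t)=\varnothing$.

If $h/(2b)<t\leq Nh/(6bE)$, put $\lambda=\lceil t/h\rceil$. Then
$t\leq\lambda h\leq3bt$, and so $\lambda\leq N$. By~\eqref{eq:good},
\[
  \dist(g_j(\alpha),\cA_\rho(t))\geq\exp(-E\lambda h)
  \geq\exp(-3bEt)\geq q^{-N/2}.
\]
For $x\in V'$ we have $g_j(x)=g_j(\alpha)+O(q^{-N})$. Hence, for large
$q$,
\[
  \dist(g_j(x),\cA_\rho(t))\geq\tfrac12\exp(-3bEt)\geq\exp(-At),
\]
and again $V'\cap O_\gamma(t)=\varnothing$.

Finally, by~\eqref{eq:tail}, the sets $V\cap O_\gamma(t)$ with
$t>Nh/(6bE)$ have total measure $O(q^{-2N})$. Therefore
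$|V'\cap\cK|\geq q^{-N}-O(q^{-2N})>0$.
\end{proof}

\subsection{The types of the limit}

Let $Y\subset I$ be any countable set containing the poles of all the
$f_j$ and all points at which some $f_j$ takes an algebraic value.
Arrange in one sequence the points of $Y$, the constraints, and the pairs
$(i,N)$ with $m_i<\infty$ and $N\in\N$, regarded as three separate kinds
of terms. Start with $\cK=I$ and with a compact interval $V$ inside a
given open subinterval of $I$. We go through the sequence, making $V$ and
$\cK$ smaller while keeping $|V\cap\cK|>0$.
\begin{itemize}
\item At a point $y\in Y$, shrink $V$ so that $y\notin V$.
\item At a constraint $\gamma=(j,\rho)$, shrink $V$ to avoid the poles
and critical points of $f_j$, and add $\gamma$ to $\Gamma$.
By~\eqref{eq:tail}, the measure stays positive if $t_\gamma$ is chosen
large enough.
\item At a pair $(i,N)$, replace $V$ by the interval $V'$ of
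Lemma~\ref{lem:step}.
\end{itemize}
The sets $V\cap\cK$ form a decreasing sequence of nonempty compact sets.
Let $\xi$ be a common point. Since $\xi\notin Y$, every $f_j(\xi)$ is
defined and transcendental.

If $\rho<m_j$, then $\omega_\rho(f_j(\xi),t)\leq A_{(j,\rho)}$ for all
large integers $t$. By monotonicity, twice this bound holds for all large
real $t$. Thus $\tau(f_j(\xi))\geq m_j$. If $m_i<\infty$, then for every
$N$ there is $q>N$ with $\omega_{m_i}(f_i(\xi),2\log q)\geq N/2$, so
$\tau(f_i(\xi))\leq m_i$. By~\eqref{eq:tau}, every $f_i(\xi)$ has type
$m_i$. Since $Y$ may be enlarged by any countable set, there are
uncountably many such $\xi$ in the given subinterval.
Theorem~\ref{thm:joint} is proved.\qed

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:joint}(a) on $J$, with $f_1=x$, $f_2=f$, $m_1=m$
and $m_2=r$. The inequalities~\eqref{eq:criterion} with $j=i$ are
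trivial. If $f$ is transcendental over $\R(x)$, there are no others, and
every $r$ occurs. Otherwise $F_{12}=F$ and $F_{21}(X,Y)=F(Y,X)$, so that
$n_{12}=n$ and $n_{21}=d$. By Lemma~\ref{lem:attained}, a suitable
$\cT_1$ exists if and only if $r\leq enm$. For finite $r$, a suitable
$\cT_2$ exists if and only if $m\leq edr$, and for $r=\infty$ this
inequality is automatic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:preservers}]
A M\"obius transformation over $\Q$ preserves transcendence and has
$e=d=n=1$, so it preserves $\UU_m$. Conversely, suppose that
$f(I\cap\UU_m)\subseteq\UU_m$. Then neither $m+1$ nor $m-1$ belongs to
the set in Theorem~\ref{thm:main}. As $m\geq2$, this forces $e=n=d=1$.
Hence $f$ is a real M\"obius transformation, and $e_{\cT}(F)=1$ for every
thick $\cT$. Proposition~\ref{prop:upper}, applied to $F(X,Y)$ and to
$F(Y,X)$, gives $\tau(\xi)=\tau(f(\xi))$ for all $\xi$.

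Let $\beta\in f(I)$ be algebraic of degree $m$, and put
$\xi=f^{-1}(\beta)$. Then $\tau(\xi)=m$, but $\xi\notin\UU_m$ because
$\beta\notin\UU_m$. By~\eqref{eq:tau}, $\xi$ is algebraic. Three such
pairs $(\xi,\beta)$ determine $f$, so $F$ has algebraic coefficients.
Therefore $[\Q(F):\Q]=e=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all-maps}]
The set $\mathcal R$ is countable, and any $R,S\in\mathcal R$ are
algebraically dependent over $\Q$. Their equation $F_{RS}$ is an
absolutely irreducible factor of a nonzero rational polynomial and has a
coefficient equal to $1$, so its coefficients are algebraic. The product
of its distinct conjugates is irreducible over $\Q$. Hence, for every
thick $\cT$,
\[
  e_{\cT}(F_{RS})\,n_{RS}=[\Q(F_{RS}):\Q]\,n_{RS}=[\Q(R,S):\Q(R)],
\]
and Theorem~\ref{thm:joint}(b) applies with $I=\R$. For the last
assertion, note that $[\Q(x^i,x^j):\Q(x^i)]=i/\gcd(i,j)$.
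\end{proof}

\end{document}
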